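\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,cite}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sgn}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bk}{\mathbf k}
\newcommand{\pk}{\mathsf p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Non-uniqueness of smooth solutions\\ for the three-dimensional chemical flood system}
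\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemical flood system coupled with Darcy's law in a homogeneous periodic reservoir. In one space dimension this system obeys a Kru\v{z}kov-type uniqueness theorem. We prove that in three dimensions uniqueness fails even in the class $\mathcal C^\infty$. Under the standard assumptions on the flow function, the adsorption and the mobility, there exist smooth initial data, arbitrarily close to a constant, and a smooth time-dependent pressure drop for which the Cauchy problem has a continuum of smooth solutions. These solutions have no shocks, so no entropy condition can distinguish between them. The proof is based on a cascade of wave packets, which starts from infinite frequency on a plane where the two characteristic speeds coincide.
\end{abstract}

\section{Introduction}

We consider the question of uniqueness for the system
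\begin{equation}\label{eq:main}
\begin{cases}
s_t+\dv\big(f(s,c)u\big)=0,\\
(cs+a(c))_t+\dv\big(cf(s,c)u\big)=0,\\
u=\Lambda(s,c)\big(G(t)-\nabla p\big),\qquad \dv u=0.
\end{cases}
\end{equation}
It is the standard large-scale model for the displacement of oil by a solution of a polymer or another chemical agent (see \cite{DGLM,KPG}). The unknowns are the water saturation $s$, the concentration $c$ of the agent and the total velocity $u$. The fractional flow $f$, the adsorption $a$ and the total mobility $\Lambda$ are given. We take $x=(x_h,z)\in\T^2\times\T$, where $\T=\R/2\pi\mathbb Z$. The pressure is $p-G(t)\cdot x$ with periodic $p$, so the given vector $G(t)\in\R^3$ is the mean pressure drop that drives the flood. We write $U=(s,c)$ and prescribe
\begin{equation}\label{eq:data}
U(x,0)=U_0(x).
\end{equation}

For solutions that depend on one space variable, a change of time reduces \eqref{eq:main} to the conservation law system
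\begin{equation}\label{eq:1d}
s_\tau+f(s,c)_z=0,\qquad (cs+a(c))_\tau+(cf(s,c))_z=0.
\end{equation}
Its two characteristic speeds coincide on a curve of states, which we call resonant. The Riemann problem for \eqref{eq:1d} was solved in \cite{JnW}, and the well-posedness of the model without adsorption was proved in \cite{TW} for regular concentrations. Matveenko and Rastegaev \cite{MR} proved a Kru\v{z}kov-type uniqueness theorem for piece-wise $\mathcal C^1$-smooth solutions of \eqref{eq:1d} with admissible shocks. Petrova and Rastegaev \cite{PR} extended it to almost arbitrary flow functions. In one dimension, then, the resonance does not prevent uniqueness once the right shocks are selected. In several dimensions Schroll and Tveito \cite{ST} proved local existence, uniqueness and stability of classical solutions for the two-phase flow without a chemical agent. We are not aware of a result of this kind, positive or negative, for \eqref{eq:main} near resonant states.

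We prove that no such uniqueness theorem holds in three dimensions. In every $\mathcal C^\infty$-neighbourhood of a non-degenerate resonant state there are initial data $U_0(z)$ such that, for a suitable $G\in\mathcal C^\infty([0,1])$, the problem \eqref{eq:main}, \eqref{eq:data} has two solutions in $\mathcal C^\infty(\T^3\times[0,1])$. One of them stays planar, and the other depends on $x_h$ at every positive time (Theorem~\ref{thm:main}). Such states exist in the whole class of models considered in \cite{MR}, as long as the coefficients are smooth and the water mobility is convex. This effect is different from the Saffman--Taylor instability \cite{SaT}: there is no front, there is no initial perturbation, and no condition on the mobility ratio is needed. The function $G$ is a part of the construction. It vanishes to infinite order at $t=0$, and its direction changes infinitely many times. Away from the resonance smooth solutions are unique for every $G$ (Proposition~\ref{prop:local}).

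The mechanism is the following. Consider a horizontal flow along a stratified state in which the characteristic speeds differ by a small number $d$. Darcy's law then amplifies short waves at a rate of order $1/d$, but only if their wave vectors have a component along the flow. We choose a planar solution that touches the resonance at $t=0$, so that the total amplification is infinite. A group of waves is amplified by the flow in one direction, and their quadratic interaction creates much longer waves in another direction. The flow is then turned, so the old waves almost stop growing and the new ones are amplified. Infinitely many such steps accumulate at $t=0$, and all amplitudes are smaller than any negative power of the frequencies.

Several ideas in this scheme come from other problems. Non-uniqueness of $\mathcal C^\infty$ solutions is known for specially constructed linear weakly hyperbolic equations \cite{CJS} and nonlinear analytic systems \cite{Met}. In \cite{CJS} it is also produced by a sequence of frequencies tending to infinity as $t\to0$. The quadratic inverse cascade as a source of non-uniqueness is due to Palasek \cite{Pal}. It was realized for the Navier--Stokes equations by Coiculescu and Palasek \cite{CP}, whose solutions are singular at the initial time. An infinite sequence of changes of the flow direction appears in Depauw's example \cite{Dep}. The passage from an approximate solution to an exact one follows Grenier \cite{Gre}, and the start from infinitely distant rescaled time follows Vishik \cite{Vis}.

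The rest of the text is organized as follows. Sect.~\ref{sec:restr} states the assumptions on $f$, $a$ and $\Lambda$. Sect.~\ref{sec:smooth} treats non-resonant solutions and constructs the planar solution and the pressure drop. Sect.~\ref{sec:lin} studies the linearized system and its wave packets in Lagrange coordinates. Sect.~\ref{sec:cascade} constructs the cascade. Sect.~\ref{sec:thm} contains the non-uniqueness theorem, and Sect.~\ref{sec:disc} discusses its scope and the remaining questions.

\section{Restrictions on problem parameters}\label{sec:restr}

\subsection{Restrictions at a resonant state}

Denote the characteristic speeds of \eqref{eq:1d} and their difference by
\[
\lambda_1=f_s,\qquad \lambda_2=\frac{f}{s+a'(c)},\qquad d=\lambda_1-\lambda_2 .
\]
All our assumptions concern a single state $U_*=(s_*,c_*)\in(0,1)^2$:
\begin{itemize}
\item[(R1)] near $U_*$ the functions $f$, $a$, $\Lambda$ are $\mathcal C^\infty$-smooth, and $f$, $\Lambda$, $s+a'(c)$ are positive;
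\item[(R2)] $d(U_*)=0$;
\item[(R3)] $f_{ss}$, $f_c$ and $\Lambda_s$ do not vanish at $U_*$.
\end{itemize}

\subsection{The standard model}

The following assumptions are the usual ones. The first two are contained in those of \cite{MR}.
\begin{itemize}
\item[(F)] $f\in\mathcal C^2([0,1]^2)$, $f(0,c)=0$, $f(1,c)=1$, $f_s(0,c)=f_s(1,c)=0$. In $(0,1)^2$ we have $f_s>0$ and $f_c\neq0$. For some $s^I(c)\in(0,1)$ we have $f_{ss}>0$ on $(0,s^I(c))$ and $f_{ss}<0$ on $(s^I(c),1)$.
\item[(A)] $a'>0$ on $(0,1)$.
\item[(M)] $\Lambda>0$, and the water mobility $\Lambda_w=f\Lambda$ is convex in $s$ and vanishes at $s=0$.
\end{itemize}

\begin{proposition}\label{prop:standard}
Let (F), (A), (M) hold, and let $f$, $a$, $\Lambda$ be $\mathcal C^\infty$-smooth in the interior of their domains. Then for every $c_*\in(0,1)$ there is $s_*$ such that (R1)--(R3) hold.
\end{proposition}
\begin{proof}
The function $s\mapsto(s+a')f_s-f$ equals $0$ at $s=0$ and $-1$ at $s=1$, and its derivative is $(s+a')f_{ss}$. Hence it has a root $s_*\in(s^I,1)$, at which $d=0$ and $f_{ss}<0$. At this root the convexity of $\Lambda_w$ gives
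\[
\frac{\Lambda_s}{\Lambda}=\frac{\partial_s\Lambda_w}{\Lambda_w}-\frac{f_s}{f}\geq\frac1{s_*}-\frac1{s_*+a'}>0.\qedhere
\]
\end{proof}

\section{Smooth solutions of chemical flood system}\label{sec:smooth}

\subsection{Solutions away from the resonance}

For a positive function $\Lambda$ on $\T^3$ and a vector field $F$ put $\Pi F=F-\Lambda\nabla p$, where the periodic function $p$ is determined by $\dv\Pi F=0$. Then $u=\Pi(\Lambda G)$, and the variation of $u$ with respect to $\Lambda$ is $\delta u=\Pi(\delta\Lambda\,u/\Lambda)$. By the standard elliptic estimates, $U\mapsto u$ is a smooth map from $H^m$ to $H^m$ for $m\geq3$. Its bounds are tame, that is, linear in the $H^m$ norm when the $H^3$ norm is bounded.

Near a state where $(d,f_c)\neq0$, the vector field $(-f_c,d)$ has a smooth first integral $R(s,c)$ with $\nabla R=\nu\,(d,f_c)$, $\nu>0$. Smooth solutions of \eqref{eq:main} satisfy
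\begin{equation}\label{eq:diag}
\partial_t\varrho_i+\lambda_i\,u\cdot\nabla\varrho_i=0,\qquad \varrho_1=R,\quad\varrho_2=c.
\end{equation}
Since $R_s=\nu d$, the map $\varrho=(\varrho_1,\varrho_2)$ is a local diffeomorphism exactly at non-resonant states. At $U_*$ we have $d_s=f_{ss}\neq0$. Hence, for a small rectangle $\mathcal O\ni U_*$, the set $\mathcal O_+=\mathcal O\cap\{d>0\}$ meets every line $c=\mathrm{const}$ in an interval, and $\varrho$ is a diffeomorphism on $\mathcal O_+$.

\begin{proposition}\label{prop:local}
Let $\varrho$ be a diffeomorphism on an open set $\mathcal U$ of states where (R1) holds, and let $G$ be piece-wise smooth. For smooth data with values in $\mathcal U$ there is a unique local solution that is smooth in $x$, both forward and backward in time. It can be continued as long as it is bounded in $H^3$ and takes values in a compact subset of $\mathcal U$.
\end{proposition}
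\begin{proof}
In the unknowns $\varrho_i$ the system \eqref{eq:diag} consists of two transport equations, whose velocities are smooth tame functions of $\varrho\in H^m$ with values in $H^m$. The classical energy method \cite[Chapter~2]{Maj} therefore applies. It gives $\frac{d}{dt}\|\varrho\|_{H^m}\leq C(\|\varrho\|_{H^3})\|\varrho\|_{H^m}$ for $m\geq3$. The velocities are also Lipschitz in $L^2$ on bounded subsets of $H^3$, which gives the convergence of the usual iterations and the uniqueness. The reversal of time amounts to a change of sign of $G$.
\end{proof}

\subsection{Planar solution}

For small $\varepsilon>0$ define the data $U_0(z)=(s_0,c_0)$ near $U_*$ by
\[
c_0=c_*-\varepsilon\sign(f_{ss}f_c)\sin z,\qquad d(s_0,c_0)=\varepsilon(1-\cos z).
\]
The implicit function theorem gives $U_0(0)=U_*$ and $\|U_0-U_*\|_{\mathcal C^m}\leq C_m\varepsilon$. Put
\[
\alpha=\varepsilon|f_{ss}f_c|,\qquad g=-\frac{2f_{ss}}{\lambda_2\Lambda_s},
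\]
with all functions in these constants and in $\sign(f_{ss}f_c)$ evaluated at $U_*$.

\begin{lemma}\label{lem:planar}
The system \eqref{eq:1d} has a smooth periodic solution $V(z,\tau)$, $0\leq\tau\leq\tau_0$, with the data $U_0$. Let $z=Z(y,\tau)$ be its $\lambda_1$-characteristic with $Z(y,0)=y$, and let
\[
\beta=\frac{g\tau\lambda_2f_c\Lambda_sc_z}{2d}.
\]
If $\tau_0$ is small, then along $V$, for $0<\tau\leq\tau_0$,
\begin{equation}\label{eq:beta}
d\geq\alpha\tau/2,\qquad |\beta|\leq1+C\tau,\qquad \beta|_{y=0}=1+O(\tau).
\end{equation}
\end{lemma}
\begin{proof}
Consider the diagonal hyperbolic system
\[
s_\tau+f_ss_z=-f_c(s+a')\ell,\qquad c_\tau=-f\ell,\qquad \ell_\tau+\lambda_2\ell_z=a''\lambda_2\ell^2
\]
with the data $U_0$ and $\ell_0=c_0'/(s_0+a'(c_0))$. It has a smooth local solution. A direct computation gives
\[
\big(c_z-(s+a')\ell\big)_\tau=-f_c\ell\,\big(c_z-(s+a')\ell\big).
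\]
Hence $c_z=(s+a')\ell$, and $(s,c)$ solves \eqref{eq:1d}.

The derivative of $d$ along a $\lambda_1$-characteristic is $(-d_sf_c+d\,d_c)c_z$, which equals $\alpha$ at $y=\tau=0$. Therefore, for $|y|\leq\pi$,
\[
d=\varepsilon(1-\cos y)+\tau\big(\alpha+O(|y|+\tau)\big).
\]
By the choice of $g$ we also have $\beta d=\tau(\alpha+O(|y|+\tau))$. It remains to use $1-\cos y\geq y^2/5$ and $C\tau|y|\leq\varepsilon y^2/10+C'\tau^2$.
\end{proof}

\subsection{Choice of the pressure drop}\label{sec:regime}

If $U(\theta)$ solves \eqref{eq:main} with the drop $G(\theta)$, then $U(\theta(t))$ solves it with the drop $\theta'(t)G(\theta(t))$. We first work with a time $\theta$ in which the initial moment is $\theta=-\infty$. Put
\[
L_j=100^j,\qquad \theta_j=-L_j,\qquad I_j=[\theta_{j+1},\theta_j],\qquad \cW_j=[-2L_j,-L_j/4].
\]
We consider $\theta\leq\theta_{j_0}$, where $j_0$ is large. We call the intervals $\cW_j$ windows and the intervals $[-L_{j+1}/4,-2L_j]\subset I_j$ between them gaps.

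Let $\tau(\theta)=L_j^{-2}$ on $\cW_j$. On the gaps we interpolate smoothly and monotonically, by rescalings of one fixed profile. Then $\tau\asymp\theta^{-2}$, and $w=d\tau/d\theta$ satisfies $w=O(\tau/|\theta|)$ and vanishes on the windows.

Since $f_s\Lambda_s\neq0$ at $U_*$, we can fix $\kappa\in\{0,1/200\}$ such that
\begin{equation}\label{eq:kappa}
2\Lambda f_{ss}+(3-\kappa)f_s\Lambda_s\neq0\quad\text{at }U_*.
\end{equation}
Put $e_j=(1,0)$ for even $j$ and $e_j=(\kappa,\sqrt{1-\kappa^2})$ for odd $j$, so that $e_j\cdot e_{j-1}=\kappa$. Let $e(\theta)=e_j$ on $I_j$. When necessary, we regard these vectors as horizontal vectors in $\R^3$. Finally, define
\begin{equation}\label{eq:G}
G(\theta)=\Big(g\tau e,\ \frac{w}{2\pi}\int_\T\frac{dz}{\Lambda(V(z,\tau))}\Big).
\end{equation}
Then $V(z,\tau(\theta))$ solves \eqref{eq:main} with the velocity $\bar u=(g\tau\Lambda e,w)$. From now on all coefficients are evaluated on this solution.

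\section{Linearized system in Lagrange coordinates}\label{sec:lin}

\subsection{Energy inequality}

We describe an infinitesimal perturbation $(\delta s,\delta c)$ of $V$ by
\[
X=(r,q),\qquad q=\frac{f_c\,\delta c}{d},\qquad r=\delta s+q.
\]
Then $\delta\varrho_i=h_iX_i$ with $h_1=\nu d$ and $h_2=d/f_c$. The linearization of \eqref{eq:diag} is
\begin{equation}\label{eq:lin}
\partial_\theta X=\cL X=\cT X+\cA X,
\end{equation}
where $(\cT X)_i=-\lambda_i\bar u\cdot\nabla X_i$ and
\begin{equation}\label{eq:A}
\begin{gathered}
\cA X=-\begin{pmatrix}\lambda_1s_z+\lambda_1f_cc_z/d\\ \lambda_2f_cc_z/d\end{pmatrix}\delta u_z+w\,\mathcal MX,\\
\delta u=\Pi\big(\delta\Lambda\,(g\tau e,w/\Lambda)\big),\qquad
\delta\Lambda=\Lambda_s(r-q)+\frac{\Lambda_cd}{f_c}\,q .
\end{gathered}
\end{equation}
Here $\delta u_z$ is the vertical component of $\delta u$. The matrix $\mathcal M$ comes from the variations of $\lambda_i$ and the derivatives of $h_i$. It is a smooth function of $(z,\tau)$ divided by $d$, so $w\mathcal M=O(1/|\theta|)$.

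We say that a function is on the mode $k\in\mathbb Z^2$ if it has the form $\phi(z)\ee^{\ii k\cdot x_h}$. The operator $\cL$ preserves every mode. Denote $\langle k\rangle=\max(1,|k|)$ and
\[
\sigma_e(k,\xi)=\frac{2\xi\,(e\cdot k)}{|k|^2+\xi^2},\qquad
\gamma_k(\theta)=\frac{|e\cdot k|}{|k|}+\frac1{100\langle k\rangle},
\]
where the fractions containing $e\cdot k$ are zero for $k=0$. Note that $\gamma_k\leq1.01$.

\begin{lemma}\label{lem:energy}
If $\varepsilon$ is small and $j_0$ is large, then on every mode $k$
\[
\operatorname{Re}\,(\cL X,X)_{L^2}\leq\big(\gamma_k+C/|\theta|\big)\|X\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
Let $P=I-\nabla\Delta^{-1}\dv$ be the Leray projection. Applying $P$ to the identity $\Pi F=F-\nabla(\Lambda p)+p\nabla\Lambda$, we get $\Pi F=PF+P(p\nabla\Lambda)$. Similarly, if $F=PF+\nabla\tilde p$ and $\phi=\phi(z)$, then
\[
P(\phi F)-\phi PF=-P(\tilde p\,\nabla\phi)-\nabla\Delta^{-1}(\nabla\phi\cdot PF).
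\]
We normalize $p$ and $\tilde p$ to have zero mean. For small $\tau$ we have $|V_z|\leq C_0\varepsilon$. Hence on the mode $k$ the operators $\Pi-P$, $[P,\Lambda_s]$ and $[P,\Lambda_cd/f_c]$ have norms at most $C_0\varepsilon/\langle k\rangle$, where $C_0$ denotes constants independent of $\varepsilon$.

Both coefficients of $\delta u_z$ in \eqref{eq:A} equal $-\lambda_2f_cc_z/d+O(1)$, and $\tau|\lambda_2f_cc_z/d|\leq C_0$ by \eqref{eq:beta}. Replace $\Pi$ by $P$ and move the coefficients of $\delta\Lambda$ to the left of $P$. The term with $\Lambda_c$ then becomes $O(\tau)$, and the terms with $w$ are $O(1/|\theta|)$. The vertical component of $P(e\,\cdot)$ has the symbol $-\sigma_e/2$. Therefore
\[
\cA X=\begin{pmatrix}1\\1\end{pmatrix}\beta\,\sigma_e(k,-\ii\partial_z)(r-q)+\mathcal EX,\qquad
\|\mathcal E\|\leq\frac{C_0\varepsilon}{\langle k\rangle}+\frac C{|\theta|}.
\]
Fix $\varepsilon$ so that $C_0\varepsilon\leq1/100$. We have $|\sigma_e|\leq|e\cdot k|/|k|$, $|\beta|\leq1+C\tau$ and $\|r-q\|\,\|r+q\|\leq\|X\|^2$. Finally, $\cT$ contributes $O(w)\|X\|^2$.
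\end{proof}

From now on $\varepsilon$ is fixed. Constants may depend on $\varepsilon$ and on the Sobolev index $m$. They never depend on $j_0$, or on the indices $j$, $l$, $J$ used below. We use the frequencies
\[
N_j=2^{j^3},\qquad Q_j=N_j/N_{j-1}=2^{3j^2-3j+1},
\]
and, for times with $L_j/400\leq|\theta|\leq200L_j$, the notation
\[
A\lesssim_1B,\quad A\lesssim_2B,\quad A\lesssim_3B
\qquad\text{for}\qquad
A\leq2^{Cj}B,\quad A\leq2^{Cj^2}B,\quad A\leq2^{Cj^3}B
\]
respectively. Thus $\lesssim_1$ absorbs powers of $|\theta|$ and $1/d$, $\lesssim_2$ absorbs powers of $Q_j$, and $\lesssim_3$ absorbs powers of $N_j$. For large $j$ the three factors are smaller than any positive power of $Q_j$, of $N_j$ and of $\ee^{L_j}$ respectively.

\subsection{Lagrange coordinates}

We pass to the coordinates $(y_h,y)$ that move with the velocity $\lambda_1\bar u$:
\[
x_h=y_h+H(y,\theta),\qquad z=Z(y,\tau(\theta)),\qquad
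H=\int_{-\infty}^\theta g\tau\lambda_1\Lambda e\,d\theta',
\]
where the integral is taken along the characteristic with the label $y$. In every $\mathcal C^m$ norm with respect to $y$ we have $H=O(1/|\theta|)$ and $Z-y=O(\tau)$. The change of coordinates preserves the modes and the Sobolev norms up to uniform constants. We keep the symbols $\nabla$ and $\dv$ for the operators in the original coordinates. In the new coordinates \eqref{eq:lin} holds with
\[
\cT X=(0,\ d\,\bar u\cdot\nabla q),
\]
and on the mode $k$ we have $\nabla=\big(\ii k,\,Z_y^{-1}(\partial_y-\ii H_y\cdot k)\big)$.

For a function $\phi(y)\ee^{\ii k\cdot y_h}$ on one mode we use the scaled norms
\[
\|\phi\|_{m,N}=\|(1-N^{-2}\partial_y^2)^{m/2}\phi\|_{L^2(\T)},\qquad m\geq-1.
\]
If $N\geq1$ and $|k|\leq3N$, they are uniformly equivalent to the same norms in the variable $z$. The operator $\Pi$ is uniformly bounded in them: for $m\geq0$ this follows by commuting with $\partial_z$, and for $m=-1$ by duality. For $m\geq1$,
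\begin{equation}\label{eq:prod}
\|\phi\tilde\phi\|_{m,N}\leq CN^{1/2}\big(\|\phi\|_{m,N}\|\tilde\phi\|_{1,N}+\|\phi\|_{1,N}\|\tilde\phi\|_{m,N}\big).
\end{equation}

The next lemma shows that high vertical frequencies are not amplified.

\begin{lemma}\label{lem:prop}
Let $\langle k\rangle/2\leq N\leq2\langle k\rangle$ and $m\geq0$. On the mode $k$ the following holds.
\begin{itemize}
\item[(i)] The solution operator $S(\theta,\theta')$, $\theta'\leq\theta$, of \eqref{eq:lin} satisfies
\[
\|S(\theta,\theta')X\|_{m,N}\lesssim_1\exp\Big(\int_{\theta'}^\theta\gamma_k\Big)\|X\|_{0,N}+\|X\|_{m,N}.
\]
\item[(ii)] On a window, $\|\cA X\|_{m,N}\lesssim_1\|X\|_{m-1,N}$, and the solution operator of $\partial_\theta Y=\cT Y$ has norm $\lesssim_11$ with respect to $\|\cdot\|_{m-1,N}$.
\end{itemize}
\end{lemma}
\begin{proof}
The incompressibility gives $\partial_z\delta u_z=-\ii k\cdot\delta u_h$. Hence
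\begin{equation}\label{eq:gain}
\|\delta u_z\|_{m,N}\leq C\|\delta u\|_{m-1,N}\leq C\|X\|_{m-1,N}.
\end{equation}
This proves the first claim of (ii), since $w=0$ on a window. There $\cT$ multiplies $q$ by the imaginary function $\ii\,d\,g\tau\Lambda\,(e\cdot k)$, which proves the second claim.

For $m=0$, (i) follows from Lemma~\ref{lem:energy}. For $m\geq1$ apply $(N^{-1}\partial_z)^m$ to \eqref{eq:lin} in the original coordinates. By \eqref{eq:gain}, all terms of order $m$, apart from the transport itself, have coefficients $O(1/|\theta|)$. Thus, for the scaled norms in $z$,
\[
\frac d{d\theta}\|X\|_{m,N}\leq\frac C{|\theta|}\|X\|_{m,N}+|\theta|^C\|X\|_{m-1,N},
\]
and (i) follows by induction on $m$.
\end{proof}

\subsection{Wave packets}

Choose $K_j\in\mathbb Z^2$ with $|K_j-N_je_j|\leq1$ and put
\[
k_{j,l}=K_l+K_{l+1}+\dots+K_j,\qquad j_0\leq l\leq j.
\]
Then $|k_{j,l}-N_je_j|\leq2N_{j-1}$, and $k_{j,l}-k_{j,j}=k_{j-1,l}$ for $l<j$. In particular, for $k=k_{j,l}$ we have $\gamma_k=e\cdot e_j+O(1/Q_j)$.

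At $y=0$ the operator $\nabla$ has the symbol $\ii\bk$, where
\[
\bk=(k,\tilde\xi),\qquad \tilde\xi=\frac{\xi-H_y(0,\theta)\cdot k}{Z_y(0,\tau)}.
\]
Let $\cA^0(\theta,k,\xi)$ be the matrix obtained from \eqref{eq:A} by evaluating all coefficients at $y=0$ and replacing $\Pi$ by $P_\bk=I-\bk\otimes\bk/|\bk|^2$. Put $\mu=\cA^0_{11}$. As in Lemma~\ref{lem:energy}, $\mu=\beta|_{y=0}\,\sigma_e(k,\tilde\xi)+O(1/|\theta|)$. Hence, uniformly in $\eta\in\R$ and together with the first derivative in $\eta$,
\begin{equation}\label{eq:mu}
\mu(\theta,k_{j,l},N_j\eta)=(e\cdot e_j)\,\sigma(\eta)+O\Big(\frac1{|\theta|}+\frac1{Q_j}\Big),\qquad
\sigma(\eta)=\frac{2\eta}{1+\eta^2}.
\end{equation}
The function $\sigma$ attains its maximum at $\eta=1$ only, and $1-\sigma(\eta)=(\eta-1)^2/(1+\eta^2)$.

The component $q$ of our waves is small and is determined by $r$. For $k=k_{j,l}$ define $b(\theta,k,\xi)$ by the relation
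\begin{equation}\label{eq:b}
\ii\,d\,(\bar u\cdot\bk)\,b+\cA^0_{21}=0\qquad\text{at }y=0.
\end{equation}
On the windows $\cW_{j+1}$ and $\cW_j$ both terms contain the factor $e\cdot k$, and we take
\[
b=\frac{2\ii\beta\tilde\xi}{d\,g\tau\Lambda\,|\bk|^2}.
\]
This expression does not contain $e$, so it is continuous when $e$ jumps. On the gap between these windows we need $b$ only for $\xi/N_j\in[1/2,2]$, and there $|\bar u\cdot\bk|\asymp\tau N_j$. In both cases $|b|+|\partial_\theta b|+N_j|\partial_\xi b|\lesssim_1N_j^{-1}$.

For a function $\Phi$ on $\R$ put
\[
\pk_N[\Phi]=N^{-1/2}\sum_{\xi\in\mathbb Z}\Phi(\xi/N)\,\ee^{\ii\xi y}.
\]
We say that $\Phi$ and the packet $\pk_N[\Phi]$ have size $B$ if $\Phi\in\mathcal C^1$ is supported where $|\eta|\lesssim_21$ and $\|\Phi\|_{\mathcal C^1}\lesssim_2B$. On the mode $k=k_{j,l}$, with $N=N_j$, we put
\[
X^0[\Phi]=\big(\pk_N[\Phi],\ \pk_N[b(\theta,k,N\eta)\Phi]\big)\,\ee^{\ii k\cdot y_h}.
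\]

\begin{lemma}\label{lem:freeze}
Let $k=k_{j,l}$, $N=N_j$ and $-2L_{j+1}\leq\theta\leq-L_j/4$.
\begin{itemize}
\item[(i)] On a packet of size $B$, the operators $N^{-1}\nabla$, $\Pi$ and the multiplication by a coefficient can be replaced by their symbols at $y=0$, with an error $\lesssim_2B/N$ in every norm $\|\cdot\|_{m,N}$.
\item[(ii)] Let $\Phi(\theta,\cdot)$ and $\Psi(\theta,\cdot)$ have size $B(\theta)$, and let $\partial_\theta\Phi=\mu(\theta,k,N\eta)\Phi+\Psi$. On the gap assume that $\Phi$ is supported in $[1/2,2]$. Then
\[
\big\|(\partial_\theta-\cL)X^0[\Phi]-(\pk_N[\Psi],0)\,\ee^{\ii k\cdot y_h}\big\|_{m,N}\lesssim_2B/N.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The multiplication by $1-\ee^{\ii y}$ takes the finite difference of the Fourier coefficients. Hence a packet $\phi$ of size $B$ satisfies $\|\phi\|_{m,N}\lesssim_2B$ and $\|(1-\ee^{\ii y})\phi\|_{m,N}\lesssim_2B/N$. Every coefficient differs from its value at $y=0$ by $1-\ee^{\ii y}$ times a smooth function with derivatives $\lesssim_11$. This proves (i) for the multiplication and for $N^{-1}\nabla$.

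For a vector packet $F$ let $p^0$ solve the pressure equation with coefficients frozen at $y=0$. Then $Np^0$ is a packet of size $B$. By the previous step, the field $F-\Lambda\nabla p^0$ differs from $P_\bk F$ by $\lesssim_2B/N$, and its divergence is $\lesssim_2B$. As $|k|\asymp N$, the elliptic estimate shows that this field also differs from $\Pi F$ by $\lesssim_2B/N$.

In (ii), $q$ is a packet of size $B/N$. The terms $\partial_\theta q$ and $\cA(0,q)$ are therefore $\lesssim_2B/N$. We freeze the remaining terms by (i). They cancel in the first equation by the equation for $\Phi$, and in the second one by \eqref{eq:b}.
\end{proof}

\section{The cascade}\label{sec:cascade}

\subsection{Quadratic terms}

Here the conservation form of the system is essential. Let $W=(W_1,W_2)$ be the perturbation of the conserved vector $(s,cs+a(c))$, and let $\mathbf F=(f,cf)$ be regarded as a function of this vector. Define $X=MW$ by
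\[
q=\frac{f_c\,(W_2-cW_1)}{(s+a')\,d},\qquad r=W_1+q.
\]
For infinitesimal perturbations this is the variable used above. Taylor's formula turns \eqref{eq:main} into
\begin{equation}\label{eq:expand}
\partial_\theta X=\cL X+\cQ(X,X)+\cQ_3(X),\qquad \cQ=-M\dv\mathcal J,
\end{equation}
where $\mathcal J$ is the symmetric bilinear form with
\[
\mathcal J(X,X)=\tfrac12D^2\mathbf F(W,W)\otimes\bar u+(D\mathbf F\,W)\otimes\delta u+\mathbf F\otimes u_2 .
\]
The field $u_2$ is the quadratic part of the velocity, and $\dv u_2=0$. For $X$ small in $H^3(\T^3)$ and bounded in $H^{m+3}$ we have $\|\cQ_3(X)\|_{H^m}\lesssim_1\|X\|^3_{H^{m+3}}$. The form $\mathcal J$ is composed of products, coefficients and the operator $\Pi$. Hence \eqref{eq:prod} gives, for $m\geq1$ and for functions on the modes $\pm k_{j,l}$ with $N=N_j$,
\begin{equation}\label{eq:J}
\|\mathcal J(X,\tilde X)\|_{m,N}\lesssim_1N^{1/2}\big(\|X\|_{m,N}\|\tilde X\|_{1,N}+\|X\|_{1,N}\|\tilde X\|_{m,N}\big).
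\end{equation}

If $q=\tilde q=0$, then $W=r\,(1,c)$ and $\tilde W=\tilde r\,(1,c)$. The concentration is constant along a line with the direction $(1,c)$, and $M(1,c)=(1,0)$. Hence in this case
\begin{equation}\label{eq:Qr}
2\cQ(X,\tilde X)=-\begin{pmatrix}1\\0\end{pmatrix}\dv\big(f_{ss}\,r\tilde r\,\bar u+f_s(r\,\delta\tilde u+\tilde r\,\delta u)\big)+\dots,
\end{equation}
where the omitted terms contain no derivatives of $X$, $\tilde X$ and obey the bound \eqref{eq:J}.

\subsection{Transfer to a lower frequency}

Put $\Delta_j=L_j-L_{j-1}=0.99L_j$. The growth of the waves of level $j$ is described by the continuous function $\psi_j$ on $[-2L_{j+1},-L_j/4]$ with $\psi_j(\theta_j)=0$ and
\[
\psi_j'=2\ \text{ for }\theta<\theta_{j+1},\qquad
\psi_j'=1\ \text{ on }I_j,\qquad
\psi_j'=\kappa\ \text{ for }\theta>\theta_j .
\]
Note that $\psi_j'\geq e\cdot e_j$, with equality for $\theta>\theta_{j+1}$. Fix a smooth function $0\leq\chi\leq1$ supported in $(1/2,2)$ and equal to $1$ near $\eta=1$. The constant $C_*\geq1$ in the following definition is chosen in Lemma~\ref{lem:transfer}.

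\begin{definition}\label{def:wave}
A solution $X$ of \eqref{eq:lin} on $[-L_{j+1}/4,-L_j/4]$ and on the mode $k_{j,l}$ is called a normalized wave of index $(j,l)$ if
\begin{equation}\label{eq:wave}
\|X-X^0[\Phi]\|_{1,N_j}\leq N_j^{-3/4}\ee^{\psi_j(\theta)}\quad\text{on }\cW_j,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi(\theta,\eta)=\chi(\eta)\varphi(\eta)\exp\Big(-\Delta_{j+1}(1-\sigma(\eta))+\int_{\theta_j}^\theta\mu(\theta',k_{j,l},N_j\eta)\,d\theta'\Big)
\end{equation}
for some $\varphi$ with $\varphi(1)=1$ and $\|\varphi\|_{\mathcal C^1[1/2,2]}\leq C_*$.
\end{definition}

By \eqref{eq:mu}, the exponent in \eqref{eq:Phi} equals
\begin{equation}\label{eq:exponent}
\psi_j(\theta)-\big(\Delta_{j+1}+\psi_j(\theta)\big)(1-\sigma(\eta))+\vartheta(\theta,\eta).
\end{equation}
Here $\vartheta$ and $\vartheta_\eta$ are bounded, and they tend to zero as $j\to\infty$ if $\theta-\theta_j$ is fixed. Also $\Delta_{j+1}+\psi_j\geq70L_j$. Thus $\Phi$ has size $\ee^{\psi_j}$, and a normalized wave satisfies $\|X\|_{1,N_j}\leq C\ee^{\psi_j}$ on $\cW_j$. By Lemmas~\ref{lem:prop} and~\ref{lem:freeze}, for large $j$ the solution of \eqref{eq:lin} that coincides with $X^0[\Phi]$ at $\theta=-L_{j+1}/4$ is a normalized wave.

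Now fix $l<j$ and denote
\[
N=N_j,\quad n=N_{j-1},\quad Q=Q_j,\quad k'=k_{j-1,l},\quad \theta^+=-L_j/4,\quad \tilde\psi=\psi_{j-1}+\Delta_j.
\]
On $\cW_j$ we have $\tilde\psi=2(\theta-\theta_j)$ before $\theta_j$ and $\tilde\psi=\theta-\theta_j$ after it. In particular, $2\psi_j\leq\tilde\psi$.

For a source $F$ on $\cW_j$ and on the mode $k'$, we solve on $\cW_j$ the equations
\begin{equation}\label{eq:resp}
\partial_\theta Y=\cT Y+F,\qquad \partial_\theta X=\cL X+\cA Y
\end{equation}
with zero data at $\theta=-2L_j$. The sum $X+Y$ solves the linearized system with the source $F$. We continue $X$ to $[\theta^+,-L_{j-1}/4]$ by \eqref{eq:lin} and denote it by $\cR F$. The part $Y$ is not amplified, and its removal prevents a loss of derivatives.

\begin{lemma}\label{lem:resp}
Let $m\geq0$ and $\|F\|_{m',n}\leq B_{m'}\ee^{2\psi_j}$ for $m'=-1$ and $m'=m-1$. Then $\|Y\|_{m',n}\lesssim_1B_{m'}\ee^{2\psi_j}$ and
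\[
\|\cR F\|_{m,n}\lesssim_1\ee^{\tilde\psi}\cdot
\begin{cases}
B_{-1}+B_{m-1},&\theta\in\cW_j,\\
B_{-1}+\ee^{-L_j/2}B_{m-1},&\theta\geq\theta^+.
\end{cases}
\]
\end{lemma}
\begin{proof}
Since $\psi_j$ is non-decreasing, Lemma~\ref{lem:prop}(ii) gives the bound for $Y$, and then $\|\cA Y\|_{m'+1,n}\lesssim_1B_{m'}\ee^{2\psi_j}$. We apply Duhamel's formula and Lemma~\ref{lem:prop}(i). As $\gamma_{k'}\leq\tilde\psi'+O(1/Q_{j-1})$ and $2\psi_j\leq\tilde\psi$, we obtain
\[
\|\cR F\|_{m,n}\lesssim_1B_{-1}\ee^{\tilde\psi(\theta)}+B_{m-1}\ee^{2\psi_j(\min(\theta,\theta^+))}.
\]
It remains to note that $2\psi_j(\theta^+)\leq0.01L_j$ and $\tilde\psi(\theta^+)=0.75L_j$.
\end{proof}

\begin{lemma}\label{lem:transfer}
There is $C_*$ such that the following holds for all large $j$. Let $X_{j,l}$ and $X_{j,j}$ be normalized waves of indices $(j,l)$ and $(j,j)$, $l<j$, and let $F=2\cQ(X_{j,l},\overline{X_{j,j}})$. Then there is $\omega\in\mathbb C$ with $|\omega|\geq\ee^{\Delta_j}$ such that $\omega^{-1}\cR F$ is a normalized wave of index $(j-1,l)$.
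\end{lemma}
\begin{proof}
Let $\Phi_1$ and $\Phi_2$ be the functions \eqref{eq:Phi} of the two given waves.

\underline{Step 1. Decomposition of the source.} Substitute the packets into the principal term of \eqref{eq:Qr} and freeze the coefficients. On the window $\bar u=g\tau\Lambda e$, and $\delta u$ has the symbol $g\tau\Lambda_sP_\bk e$. The result is $F^0=(\pk_n[\Psi],0)\,\ee^{\ii k'\cdot y_h}$, where
\begin{multline}\label{eq:Psi}
\Psi(\theta,\eta)=-\ii g\tau\,\frac{n^{1/2}}N\sum_{\xi\in\mathbb Z}
\bk'\cdot\big(\Lambda f_{ss}\,e+f_s\Lambda_s(P_{\bk_1}+P_{\bk_2})e\big)\\
\times\Phi_1\Big(\theta,\frac{\xi}N+\frac\eta Q\Big)\overline{\Phi_2\Big(\theta,\frac\xi N\Big)}.
\end{multline}
The vectors $\bk'$, $\bk_1$, $\bk_2$ correspond to $(k',n\eta)$, $(k_{j,l},\xi+n\eta)$, $(k_{j,j},\xi)$. The function $\Psi$ is supported in $|\eta|\leq2Q$ and has size $n^{3/2}\ee^{2\psi_j}$.

Write $F=F^0+F^1+F^2$, where $F^0+F^1=2\cQ(X^0[\Phi_1],\overline{X^0[\Phi_2]})$. The term $F^1$ consists of the freezing errors, the terms containing $b$ and the terms omitted in \eqref{eq:Qr}. Each of them gains a factor $1/N$ over the principal term. By \eqref{eq:prod}, \eqref{eq:J} and Lemma~\ref{lem:freeze}(i),
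\begin{equation}\label{eq:F1}
\|F^1\|_{0,n}\lesssim_2n^{1/2}\ee^{2\psi_j}.
\end{equation}
Every term of $F^2$ contains an error from \eqref{eq:wave}. Thus $F^2=-M\dv\mathcal J^2$ with $\|\mathcal J^2\|_{1,N}\lesssim_1N^{-1/4}\ee^{2\psi_j}$. Since $\mathcal J^2$ is on the mode $k'$ and $|k'|\asymp n$,
\begin{equation}\label{eq:F2}
\|F^2\|_{-1,n}\lesssim_1nN^{-1/4}\ee^{2\psi_j},\qquad \|F^2\|_{0,n}\lesssim_1N^{3/4}\ee^{2\psi_j}.
\end{equation}

\underline{Step 2. The principal term.} For $\theta\in\cW_j$ put
\[
\Phi'(\theta,\eta)=\int_{-2L_j}^\theta\exp\Big(\int_{\theta'}^\theta\mu(\theta'',k',n\eta)\,d\theta''\Big)\Psi(\theta',\eta)\,d\theta'.
\]
By \eqref{eq:mu} this function has size $n^{3/2}\ee^{\tilde\psi}$. Denote $\Omega_j=(\pi/\Delta_{j+1})^{1/2}$, recall that $\tau=L_j^{-2}$ on $\cW_j$, and define $T_j(\eta)$ by
\begin{equation}\label{eq:Tj}
\Phi'(\theta^+,\eta)=-\ii g\tau n^{3/2}\Omega_j\,T_j(\eta)\exp\Big(\int_{\theta_j}^{\theta^+}\mu(\theta,k',n\eta)\,d\theta\Big).
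\end{equation}
We claim that, for a fixed $C_*$ and uniformly over all given waves, $T_j$ converges in $\mathcal C^1[1/2,2]$ as $j\to\infty$ to
\begin{equation}\label{eq:T}
T(\eta)=\frac{T_-(\eta)}{2-\kappa\sigma(\eta)}+\frac{T_+(\eta)}{\sigma(\eta)-2\kappa},
\end{equation}
where, with the coefficients taken at $U_*$,
\[
T_-=\kappa\Lambda f_{ss}+(\kappa-\eta)f_s\Lambda_s,\qquad
T_+=\Lambda f_{ss}+(2-\kappa^2-\kappa\eta)f_s\Lambda_s .
\]

Let $\eta\in[1/2,2]$ and $\theta=\theta_j+t$. The shift by $\eta/Q$ in $\Phi_1$ and $P_{\bk_1}$ changes $\Psi/n^{3/2}$, together with its derivative in $\eta$, by $\lesssim_1\ee^{2\psi_j}/Q$. We may therefore neglect it. By \eqref{eq:exponent}, the weights $N^{-1}\Phi_1\overline{\Phi_2}$ have total absolute value at most $C\Omega_j\ee^{2\psi_j}$. For a fixed $t$, Laplace's method shows that they concentrate at $\xi/N=1$ and that their sum is $\Omega_j(\ee^{2\psi_j}+o(1))$. Also $\bk'/n=(e_{j-1},\eta)+o(1)$. Hence, for a fixed $t$,
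\[
\frac{\Psi}{-\ii g\tau n^{3/2}\Omega_j}=\ee^{2\psi_j}\,(e_{j-1},\eta)\cdot\big(\Lambda f_{ss}\,e+2f_s\Lambda_sP_{(e_j,1)}e\big)+o(1).
\]
Since $(e_{j-1},\eta)\cdot P_{(e_j,1)}e=e_{j-1}\cdot e-\frac12(\kappa+\eta)\,e_j\cdot e$, the principal term on the right is $\ee^{2t}T_-$ for $t<0$ and $\ee^{2\kappa t}T_+$ for $t>0$.

The other factor in the integral defining $T_j$ is $\exp(-\int_{\theta_j}^\theta\mu)$. By \eqref{eq:mu} it converges to $\ee^{-\kappa\sigma(\eta)t}$ for $t<0$ and to $\ee^{-\sigma(\eta)t}$ for $t>0$, and it is bounded by a constant multiple of this limit. As $\sigma\geq4/5$ on $[1/2,2]$, the integrand and its derivative in $\eta$ are bounded by $C\ee^{-|t|/2}$. The claim follows by dominated convergence.

A direct computation and \eqref{eq:kappa} give
\[
T(1)=\frac{(1-\kappa^2)\big(2\Lambda f_{ss}+(3-\kappa)f_s\Lambda_s\big)}{(2-\kappa)(1-2\kappa)}\neq0.
\]
By \eqref{eq:mu} we have $\int_{\theta_j}^{\theta_{j-1}}\mu(\theta,k',n\eta)\,d\theta=\Delta_j\sigma(\eta)+\vartheta_0(\eta)$, where $\vartheta_0$ is bounded in $\mathcal C^1$ independently of $C_*$. Put
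\[
\omega=-\ii g\tau n^{3/2}\Omega_j\,T_j(1)\,\ee^{\Delta_j+\vartheta_0(1)},\qquad
\varphi(\eta)=\ee^{\vartheta_0(\eta)-\vartheta_0(1)}\frac{T_j(\eta)}{T_j(1)}.
\]
As soon as $\|T_j-T\|_{\mathcal C^1}\leq|T(1)|/2$, the norm $\|\varphi\|_{\mathcal C^1}$ is bounded by a constant that depends only on $T$ and on the bound for $\vartheta_0$. We take this constant as $C_*$, and then take $j$ large. Let $\Phi$ be the function \eqref{eq:Phi} of index $(j-1,l)$ with this $\varphi$. Then \eqref{eq:Tj} means that
\begin{equation}\label{eq:match}
\chi\,\Phi'(\theta^+,\cdot)=\omega\,\Phi(\theta^+,\cdot).
\end{equation}
Moreover, $n^{3/2}\ee^{\Delta_j}\lesssim_1|\omega|$, so $|\omega|\geq\ee^{\Delta_j}$ for large $j$.

\underline{Step 3. The errors.} Let $X$, $Y$ solve \eqref{eq:resp} with the source $F^0$. By Lemmas~\ref{lem:freeze}(ii) and~\ref{lem:prop}(i),
\[
\|X+Y-X^0[\Phi']\|_{1,n}\lesssim_2n^{1/2}\ee^{\tilde\psi}\quad\text{on }\cW_j.
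\]
At $\theta^+$ both $Y$ and $X^0[(1-\chi)\Phi']$ have norms $\lesssim_3\ee^{\tilde\psi-\delta L_j}$ for a fixed $\delta>0$. For $Y$ this follows from Lemma~\ref{lem:resp}. For the second function it follows from \eqref{eq:mu}, because $\sigma$ is separated from $1$ where $\chi\neq1$. We now use \eqref{eq:match} and apply Lemmas~\ref{lem:freeze}(ii) and~\ref{lem:prop}(i) again, for $\theta\geq\theta^+$. This gives
\[
\|\cR F^0-\omega X^0[\Phi]\|_{1,n}\lesssim_2n^{1/2}\ee^{\tilde\psi}\quad\text{on }\cW_{j-1}.
\]
By Lemma~\ref{lem:resp} and \eqref{eq:F1} the same bound holds for $\cR F^1$. By \eqref{eq:F2} we have $\|\cR F^2\|_{1,n}\lesssim_1nN^{-1/4}\ee^{\tilde\psi}$ on $\cW_{j-1}$. After the division by $\omega$ the total error is at most
\[
\big(2^{Cj^2}n^{-1}+2^{Cj}Q^{-1/4}n^{-3/4}\big)\ee^{\psi_{j-1}}\leq n^{-3/4}\ee^{\psi_{j-1}}
\]
for large $j$. This is \eqref{eq:wave}.
\end{proof}

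\subsection{Approximate solutions}

\begin{lemma}\label{lem:approx}
Let $j_0$ be large and $J>j_0$. On the interval $[-L_{J+1}/4,\theta_{j_0}]$ there is a real function $X^a$, continuous and piece-wise smooth in $\theta$, such that for every $m$
\begin{gather}
\|X^a\|_{H^m}\leq C_m\ee^{0.3\theta},\label{eq:Xa}\\
\|\partial_\theta X^a-\cL X^a-\cQ(X^a,X^a)-\cQ_3(X^a)\|_{H^m}\leq C_m\ee^{1.1\theta}.\label{eq:res}
\end{gather}
For $j_0\leq j\leq J$ the component of $X^a(\theta_j)$ on the mode $K_j$ has $L^2$ norm at least $\ee^{-0.41L_j}$. The constants $C_m$ do not depend on $J$ and $j_0$.
\end{lemma}
\begin{proof}
\underline{Step 1. The waves.} For $j_0\leq l\leq J$ let $X_{J,l}$ be the solution of \eqref{eq:lin} that equals $X^0[\Phi]$ at $\theta=-L_{J+1}/4$, where $\Phi$ is given by \eqref{eq:Phi} with $\varphi=1$. By Lemma~\ref{lem:transfer} we define successively the normalized waves
\[
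X_{j-1,l}=\omega_{j,l}^{-1}\cR F_{j,l},\qquad F_{j,l}=2\cQ(X_{j,l},\overline{X_{j,j}}),\qquad j_0\leq l<j\leq J.
\]
We claim that for every $m\geq1$, on the whole interval where $X_{j,l}$ is defined,
\begin{equation}\label{eq:high}
\|X_{j,l}\|_{m,N_j}\lesssim_3\ee^{\psi_j}.
\end{equation}
For $j=J$ this follows from Lemmas~\ref{lem:prop} and~\ref{lem:freeze}. Let $\mathcal K_j$ be the supremum of $\ee^{-\psi_j}\|X_{j,l}\|_{m,N_j}$ over $l$ and $\theta\in\cW_j$. By \eqref{eq:J}, Lemma~\ref{lem:resp} applies to $F_{j,l}$ with $B_{-1}\lesssim_31$ and $B_{m-1}\lesssim_3\mathcal K_j$. Hence
\[
\mathcal K_{j-1}\leq2^{Cj^3}\big(1+\ee^{-L_j/2}\mathcal K_j\big).
\]
Downward induction gives $\mathcal K_j\leq2\cdot2^{C(j+1)^3}$ for all $j\geq j(m)$. The remaining steps are fewer than $j(m)$ and only change the constant. Now \eqref{eq:high} follows from Lemma~\ref{lem:resp}.

\underline{Step 2. The amplitudes.} Define, by upward induction on $j$,
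\[
A_{j,j}=\ee^{-0.4L_j},\qquad A_{j,l}=\frac{A_{j-1,l}}{A_{j,j}\,\omega_{j,l}}\quad(l<j).
\]
Since $|\omega_{j,l}|\geq\ee^{0.99L_j}$, we have $|A_{j,l}|\leq\ee^{-0.59L_j}$ for $l<j$. Put
\[
\cX_j=2\operatorname{Re}\sum_{l\leq j}A_{j,l}X_{j,l},\qquad
\cX_j'=2\operatorname{Re}\sum_{l<j}A_{j,l}X_{j,l},\qquad \cX_{j_0-1}=0.
\]
On $\cW_j$ consider the solution of the linearized system with zero data at $-2L_j$ and with the source
\begin{equation}\label{eq:source}
\cQ(\cX_j,\cX_j)-\cQ(\cX_j',\cX_j').
\end{equation}
The source has the components $A_{j,l}A_{j,j}F_{j,l}$ on the modes $k_{j-1,l}$ and their complex conjugates. All its other components are on the modes $0$ and $\pm(k_{j,l}+k_{j,j})$. By the choice of the amplitudes, the solution has the form $\cX_{j-1}+\cY_j$, where $\cY_j$ collects the functions $Y$ from \eqref{eq:resp} and the response on these other modes. On them $\gamma_k\leq1.01$ before $\theta_j$ and $\gamma_k\leq0.01$ after $\theta_j$. By Lemma~\ref{lem:prop}, Lemma~\ref{lem:resp} and \eqref{eq:high}, with $t=\theta-\theta_j$,
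\[
\|\cY_j\|_{H^m}\lesssim_3\exp\big(-0.8L_j+\min(2t,\,0.01t)\big).
\]

Let $\zeta_j(\theta)$ be a smooth cut-off with a bounded derivative, which passes from $1$ to $0$ on the last unit interval of $\cW_j$. Define
\[
X^a=\cX_j\ \text{ on }[-L_{j+1}/4,-2L_j],\qquad
X^a=\zeta_j(\cX_j+\cY_j)+\cX_{j-1}\ \text{ on }\cW_j.
\]

\underline{Step 3. The residual.} All bounds below are in $H^m(\T^3)$, for an arbitrary $m$. On the gap $X^a$ solves \eqref{eq:lin}, and
\[
\|X^a\|\lesssim_3\ee^{\theta+0.6L_j}\leq\ee^{0.7\theta}.
\]
So there the residual is $\lesssim_3\ee^{1.4\theta}$. On $\cW_j$ we have
\[
\|\cX_j\|\lesssim_3\ee^{0.4\theta},\quad \|\cX_j'\|\lesssim_3\ee^{0.59\theta},\quad
\|\cY_j\|\lesssim_3\ee^{0.8\theta},\quad \|\cX_{j-1}\|\lesssim_3\ee^{\theta+0.01L_j}\leq\ee^{0.96\theta}.
\]
Where $\zeta_j=1$, the function $(\partial_\theta-\cL)X^a$ equals \eqref{eq:source}. The residual then consists of $\cQ(\cX_j',\cX_j')$, the quadratic terms containing $\cY_j$ or $\cX_{j-1}$, and $\cQ_3$. All of them are $\lesssim_3\ee^{1.18\theta}$. On the last unit interval of $\cW_j$ the functions $\cX_j$, $\cY_j$ and the sources in the equations for $\cY_j$ and $\cX_{j-1}$ are $\lesssim_3\ee^{-0.39L_j}\leq C\ee^{1.5\theta}$, so the same bound holds. This proves \eqref{eq:Xa} and \eqref{eq:res}.

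Finally, \eqref{eq:wave} and \eqref{eq:exponent} give $\|X_{j,j}(\theta_j)\|_{0,N_j}\geq C^{-1}L_j^{-1/4}$. Apart from $2\operatorname{Re}A_{j,j}X_{j,j}$, all terms of $X^a(\theta_j)$ are $\lesssim_3\ee^{-0.59L_j}$. This proves the lower bound.
\end{proof}

\section{The non-uniqueness theorem}\label{sec:thm}

The residual \eqref{eq:res} decays, as $\theta\to-\infty$, at a rate greater than the rate $1.01$ allowed by Lemma~\ref{lem:energy}. This lets us correct $X^a$ to an exact solution. Denote by $U^a$ the state whose conserved variables are those of $V$ plus $M^{-1}X^a$.

\begin{lemma}\label{lem:exact}
If $j_0$ is large, then the solution $U^J$ of \eqref{eq:main}, \eqref{eq:G} that equals $U^a$ at $\theta=-L_{J+1}/4$ exists up to $\theta_{j_0}$. It satisfies $d(U^J)\geq d(V)/2$ and
\[
\|U^J-U^a\|_{H^m}\leq C_m\ee^{1.05\theta}
\]
for every $m$, with $C_m$ independent of $J$ and $j_0$.
\end{lemma}
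\begin{proof}
We work in the original coordinates with the unknowns
\[
\Xi_i=\big(\varrho_i(U)-\varrho_i(V)\big)/h_i .
\]
If $|\Xi|/\tau$ is smaller than a suitable constant, then $U\in\mathcal O_+$ is a smooth function of $(z,\Xi)$ with $d(U)\geq d(V)/2$. Its derivatives are bounded by powers of $|\theta|$. The system \eqref{eq:diag} becomes
\begin{equation}\label{eq:Xi}
\partial_\theta\Xi_i=(\cL\Xi)_i-v_i[\Xi]\cdot\nabla\Xi_i+\mathcal N_i[\Xi],\qquad
v_i[\Xi]=\lambda_i(U)u-\lambda_i(V)\bar u.
\end{equation}
Here $v_i$ and $\mathcal N_i$ are smooth maps of $H^m$ into itself for $m\geq3$, with tame bounds whose constants are powers of $|\theta|$. The map $v_i$ vanishes at $\Xi=0$, and $\mathcal N_i$ vanishes there to the second order. By Lemma~\ref{lem:approx}, the function $\Xi^a$ corresponding to $U^a$ is $O(|\theta|^C\ee^{0.3\theta})$ and solves \eqref{eq:Xi} up to $O(|\theta|^C\ee^{1.1\theta})$, in every $H^m$.

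Proposition~\ref{prop:local} provides a local solution. Put $E=\Xi-\Xi^a$ and consider the maximal interval on which $\|E\|_{H^3}\leq\ee^\theta$. Fix $m\geq3$ and differentiate the equation for $E$ by $\partial^{\mathbf n}$, $|\mathbf n|\leq m$.

In the nonlinear terms, the only derivatives of $E$ of order $m+1$ appear in $v_i[\Xi]\cdot\nabla\partial^{\mathbf n}E_i$, and they are removed by an integration by parts. By the standard product and commutator inequalities, the nonlinear terms contribute at most $C|\theta|^C\ee^{0.3\theta}\|E\|^2_{H^m}$ to the energy identity.

For the linear part we use Lemma~\ref{lem:energy} and the estimate
\[
\|[\partial^{\mathbf n},\cL]E\|_{L^2}\leq\frac C{|\theta|}\sum_{|\mathbf n'|=|\mathbf n|}\|\partial^{\mathbf n'}E\|_{L^2}+|\theta|^{C_1}\|E\|_{H^{|\mathbf n|-1}},\qquad \mathbf n\neq0.
\]
It holds because the derivatives of $\lambda_i\bar u$ are $O(\tau)$, and $\cA$ is an operator of order zero whose coefficients have derivatives bounded by powers of $|\theta|$. Put
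\[
\mathcal H^2=\sum_{|\mathbf n|\leq m}|\theta|^{2(C_1+1)(m-|\mathbf n|)}\|\partial^{\mathbf n}E\|_{L^2}^2 .
\]
The weights do not increase with $\theta$, and they absorb the terms of lower order. Therefore
\[
\frac{d\mathcal H}{d\theta}\leq\Big(1.01+\frac C{|\theta|}\Big)\mathcal H+C|\theta|^C\ee^{1.1\theta}.
\]
Since $\mathcal H=0$ at the starting time,
\[
\mathcal H(\theta)\leq C\int_{-\infty}^\theta\ee^{1.01(\theta-\theta')}|\theta'|^{C'}\ee^{1.1\theta'}\,d\theta'\leq C''\ee^{1.06\theta}.
\]
For $m=3$ and large $j_0$ this improves the assumption $\|E\|_{H^3}\leq\ee^\theta$. Hence the solution exists up to $\theta_{j_0}$, and the estimate holds there for all $m$. The return to the variables $U$ costs only a power of $|\theta|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$, $a$, $\Lambda$ satisfy (R1)--(R3) at a state $U_*$. Then there exist a pressure drop $G\in\mathcal C^\infty([0,1];\R^3)$, initial data $U_0\in\mathcal C^\infty(\T^3)$ depending only on $z$, and two solutions
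\[
\bar U,\ U\in\mathcal C^\infty(\T^3\times[0,1])
\]
of the problem \eqref{eq:main}, \eqref{eq:data} with the following properties.
\begin{itemize}
\item The solution $\bar U$ depends only on $(z,t)$, while $U(\cdot,t)$ depends on $x_h$ for every $t\in(0,1]$.
\item The horizontal translates of $U$ form a continuum of different solutions of the same problem.
\item Both solutions can be taken arbitrarily close to the constant $U_*$, and $G$ arbitrarily close to zero, in the $\mathcal C^\infty$ topology.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:approx} and~\ref{lem:exact}, $\|U^J-V\|_{H^m}\leq C_m\ee^{\theta/4}$ uniformly in $J$, and the equations bound $\partial_\theta U^J$. By the Arzel\`a--Ascoli theorem a subsequence of $U^J$ converges in every $H^m$, locally uniformly in $\theta$, to a solution $U^\infty$ on $(-\infty,\theta_{j_0}]$ with values in $\mathcal O_+$. Differentiating the equations for $U^\infty$ and $V$ on each $I_j$, we obtain
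\begin{equation}\label{eq:flat}
\|\partial_\theta^{m'}(U^\infty-V)\|_{H^m}\leq C_{m,m'}\ee^{\theta/4}\qquad\text{for all }m,m'.
\end{equation}
The solution $V$ has no component on the mode $K_j$, and $\|M\|\lesssim_11$. By the lower bound in Lemma~\ref{lem:approx} and by Lemma~\ref{lem:exact}, the component of the conserved variables of $U^J(\theta_j)$ on this mode has norm at least $\ee^{-0.42L_j}$ for all $J\geq j$. The same is true in the limit. Thus $U^\infty(\theta_j)$ depends on $x_h$ for every $j\geq j_0$.

We now return to the physical time. Let $t_j=j_0/j$. Let $\Theta$ be a smooth increasing map of $[0,1]$ onto itself, all derivatives of which vanish at the end points. Define
\[
\theta(t)=\theta_{j+1}+\Delta_{j+1}\,\Theta\Big(\frac{t-t_{j+1}}{t_j-t_{j+1}}\Big),\qquad t\in[t_{j+1},t_j],
\]
and take $U=U^\infty(\cdot,\theta(t))$ and $\bar U=V(\cdot,\tau(\theta(t)))$. Both functions solve \eqref{eq:main} for $t>0$ with the drop $\theta'(t)G(\theta(t))$, where $G(\theta)$ is given by \eqref{eq:G}. All derivatives of $\theta(t)$ vanish at the points $t_j$. Hence the solutions and the drop are smooth for $t>0$, despite the jumps of $e$.

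On $[t_{j+1},t_j]$ the derivative of $\theta(t)$ of order $m$ is $O(L_jj^{2m})$. The derivatives of $\tau(\theta)$ and $G(\theta)$ of order $m$ are $O(L_j^{-2-m})$. Therefore every derivative of the drop is $O(j^CL_j^{-1})$, and every derivative of $\bar U-U_0$ is $O(j^CL_j^{-2})$. By \eqref{eq:flat}, every derivative of $U-\bar U$ is $O(L_j^C\ee^{-L_j/4})$. All these functions extend smoothly by zero to $t=0$. Hence $U$ and $\bar U$ are smooth solutions on $\T^3\times[0,1]$ with the same data $U_0$ and the same smooth drop. Taking $\varepsilon$ small and then $j_0$ large, we obtain the last assertion of the theorem.

The horizontal translates of $U$ solve the same problem. Suppose that $U(\cdot,t)$ does not depend on $x_h$ for some $t>0$. Applying Proposition~\ref{prop:local} backward in time, we see that $U$ coincides with all its translates on $(0,t]$. This is false at the times $t_j<t$, which proves the first assertion. Finally, the translations that preserve $U$ form a proper closed subgroup of $\T^2$, so there is a continuum of different translates.
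\end{proof}

Combining the theorem with Propositions~\ref{prop:standard} and~\ref{prop:local}, we obtain a complete local description for the standard model.

\begin{corollary}
Under the assumptions of Proposition~\ref{prop:standard}, the following two properties of a state in $(0,1)^2$ are equivalent:
\begin{itemize}
\item it has a neighbourhood such that, for all smooth $G$ and $U_0$, the problem \eqref{eq:main}, \eqref{eq:data} has at most one $\mathcal C^\infty$ solution with values in this neighbourhood;
\item it is not resonant.
\end{itemize}
\end{corollary}
\begin{proof}
Near a non-resonant state $\varrho$ is a diffeomorphism, so Proposition~\ref{prop:local} applies. The root found in the proof of Proposition~\ref{prop:standard} is the only one in $(0,1)$, so every resonant state satisfies (R1)--(R3), and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussions}\label{sec:disc}

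The solutions in Theorem~\ref{thm:main} are classical. They satisfy every admissibility condition that is imposed on shocks, and they satisfy every entropy inequality as an equality. Hence the uniqueness theorems of \cite{MR,PR} have no analogue for the three-dimensional system \eqref{eq:main}, and the weak--strong uniqueness fails for it as well. The local theory of \cite{ST} also does not survive the addition of a chemical agent. The reason can be seen in \eqref{eq:diag}. The system is diagonal even at the resonance, but there the map $(s,c)\mapsto(R,c)$ has a fold. The mobility is therefore a function of the transported quantities with a square root singularity. In one dimension this has little effect, because the velocity is constant in space.

The construction uses two horizontal directions, a periodic reservoir and a time-dependent pressure drop, and it concerns the model without capillarity and diffusion. The following questions are left open:
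\begin{itemize}
\item Uniqueness of smooth solutions in two dimensions. Lemmas~\ref{lem:planar}--\ref{lem:freeze} use only one horizontal direction at a time, but the cascade needs the second one to stop the growth of the old waves.
\item Uniqueness for a constant pressure drop, and for a bounded reservoir with wells.
\item The sharp Gevrey class in which uniqueness is restored.
\item The behaviour of dissipative approximations near the resonance in several dimensions, and the choice of a selection principle among smooth solutions.
\end{itemize}

\end{document}
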